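# The exact bulk functional for Krylov spread complexity in the BTZ black hole and its failure under rotation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhattacharya, Flory, Heller, Rizza and Schuhmann recently proposed a bulk dual of Krylov spread complexity in the BTZ black hole. It is a series in the extrinsic curvature of maximal slices, with 99 coefficients matched numerically and the rest extrapolated. We determine this functional exactly by an Abel transform and show that it reproduces the classical boundary curve at all times. We prove that its series converges on every slice and derive its large-order coefficients, which correct the fitted ones. We then carry out a consistency test left open in that work. All smooth local functionals on maximal slices obey a sum rule that fixes their leading response to rotation in terms of static data. Spread complexity violates this rule, so no such functional computes it for both static and rotating BTZ black holes.

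## I. Introduction and summary

The growth of a black-hole interior can be measured by the maximal volume [2] or by the more general complexity = anything observables [3]. In two-dimensional gravity, the volume has been identified with Krylov spread complexity [4,5]. Does spread complexity also have a local geometric dual in three dimensions?

For the thermofield double, the available evidence points to quadratic late-time growth [1,4,6,7], unlike that of the volume. Ref. [1] therefore weighted the maximal slice of BTZ by a series with terms $\lambda_nX^{n+1}$, where $X=K_{ab}K^{ab}/2$. The coefficients $\lambda_1,\dots,\lambda_{99}$ were matched to the early-time expansion, and fits suggested a $1/n$ tail. It remained open whether the series converges, whether it reproduces the boundary curve beyond early times, and whether one functional can serve for other states, such as rotating BTZ.

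We answer these three questions.

1. The functional is given by the explicit integral (11). It is unique and matches the boundary curve at all times.
2. Its series converges for $|X|<1$, and its coefficients obey the asymptotic law (13).
3. Neither this functional nor any other smooth local one, with any finite number of derivatives, extends the match to rotating BTZ.

Several of our tools are known. The temperature dependence of Lanczos coefficients is a Toda flow [8], whose continuum limit is solved by the hodograph method [9]. Continuum descriptions of Krylov dynamics appear in [10]. Inverse problems for holographic complexity were studied in [11], with the metric as the unknown. The description of maximal surfaces by holomorphic quadratic differentials, and the circle action on them, are taken from [12].

*Note on limits:* As in [1], the classical limit is taken in each coefficient of the early-time series, and the series is then continued analytically in time. We make no claim about finite central charge or saturation.

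*Note on abbreviations:* BTZ: Bañados–Teitelboim–Zanelli. CAny: complexity = anything. TFD: thermofield double. The AdS radius is one.

## II. Krylov spread complexity from the partition function

The Lanczos recursion started from a state $|R\rangle$ gives a basis $|K_n\rangle$ in which $H$ is tridiagonal, with diagonal entries $a_n$ and off-diagonal entries $b_n$. The spread complexity is [4]

$$C_K(t)=\sum_n n\,|\langle K_n|e^{-iHt}|R\rangle|^2=b_1^2t^2+O(t^4).\tag{1}$$

For the TFD state, the moments of $H$ are $(-\partial_\beta)^lZ/Z$. The BTZ saddle on a circle of length $V$ has $Z=e^{\mathfrak c/\beta}$, with $\mathfrak c=\pi V/4G_N$. In the classical limit [1],

$$C_K=\frac{\mathfrak c}{\beta}\,\nu(x),\qquad x=\frac t\beta,\qquad \nu=2x^2-\frac{x^4}2+\frac{x^6}2-\frac{9x^8}{16}+\frac{21x^{10}}{32}+\dots\tag{2}$$

The bulk analysis needs two facts about this series. First, Appendix A sums it in parametric form:

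$$\nu=8\sum_{n\ge1}\frac{nq^{2n}}{1-q^{4n}},\qquad x=\int_0^q\frac{d\nu}{\sqrt{(\theta_3^4-1)(1-\theta_4^4)}},\qquad 0\le q<1,\tag{3}$$

where $\theta_3(q)=\sum_{n\in\mathbb Z}q^{n^2}$ and $\theta_4(q)=\theta_3(-q)$.

Second, Appendix B shows that $\nu$ is holomorphic in the strip $|\mathrm{Im}\,x|<0.51$, where

$$\nu''(x)=2+\frac2{\pi x}+O\!\left(\frac{\log x}{x^2}\right),\qquad \mathrm{Re}\,x\to+\infty.\tag{4}$$

In particular, $\nu\sim x^2$ at late times. We will also meet the constant $\nu_*=\nu(i/2)$, which satisfies $-0.58<\nu_*<-0.50$. The five terms displayed in (2) give $\nu_*\approx-0.542$.

## III. Bulk perspective

### A. Framework: maximal slices

We include rotation from the start:

$$ds^2=-f\,dt^2+\frac{dr^2}f+r^2\Big(d\phi-\frac j{r^2}dt\Big)^2,\qquad f=r^2-M+\frac{j^2}{r^2}.$$

Here $\phi\sim\phi+V$, $M=r_+^2+r_-^2$ and $j=r_+r_-$. In terms of the angular velocity $\Omega=r_-/r_+$,

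$$\sqrt M=\frac{2\pi}\beta\frac{\sqrt{1+\Omega^2}}{1-\Omega^2},\qquad \frac jM=\frac{\Omega}{1+\Omega^2}.\tag{5}$$

The maximal slice anchored at $t_L+t_R=\tau$ carries a conserved momentum $P$, and $d\,\mathrm{Vol}/d\tau=VP$ [13]. As in [1], we identify $\tau$ with $t$. The induced metric is $d\rho^2+r^2d\varphi^2$, with $r^2r'^2=P^2+r^2f$, so that

$$r^2=\frac M2\Big(1+\sqrt{1-4p^2}\cosh2\rho\Big),\qquad p=\frac{\sqrt{P^2+j^2}}M<\frac12.\tag{6}$$

The extrinsic curvature is traceless. Up to orientation conventions,

$$k\equiv K_{\hat\rho\hat\rho}+iK_{\hat\rho\hat\varphi}=\frac{P+ij}{r^2},\qquad X=|k|^2.\tag{7}$$

The Codazzi equation is $(r^2k)'=0$, and the Gauss equation is $r''=r(1-X)$.

We study the observables

$$\mathcal O[F]=\frac1{8\pi G_N}\int\sqrt h\,F.$$

By the Gauss equation, $\int(1-X)\,r\,d\rho$ equals the time-independent cutoff term $2r_{\max}$. A constant in $F$ can therefore be traded for a multiple of $X$. Up to normalization, the ansatz of [1] becomes

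$$F(X)=X+\sum_{n\ge1}\lambda_nX^{n+1}.$$

### B. The exact functional

Let $F=O(X)$ be a function of $X$. Set $y=\sqrt X=pM/r^2$ and $\xi=y/(1+y^2)$. Changing variables from $r$ to $y$ gives

$$\mathcal O[F]=\frac{V\sqrt M}{8\pi G_N}\,I(p),\qquad I(p)=\sqrt p\int\frac{F\,y^{-3/2}\,dy}{\sqrt{1+y^2-y/p}},$$

where $y$ runs from zero to its value at the throat. Since $1+y^2-y/p=(1+y^2)(p-\xi)/p$, this is an Abel transform:

$$I(p)=p\int_0^p\frac{F}{1-X}\,\frac{d\xi}{\xi^{3/2}\sqrt{p-\xi}}.\tag{8}$$

Equation (8) also determines the anchoring time. For $F=X$, which gives the volume, we use $X/(1-X)=\frac12\sum_{l\ge1}\binom{2l}{l}\xi^{2l}$ and integrate term by term. The result is $I'(p)=2\pi p\,x'(p)$, where

$$x(p)=\frac12\sum_{l\ge0}\frac{(3/2)_{2l}}{(l!)^2}\frac{p^{2l+1}}{2l+1}=\frac p2+\frac{5p^3}8+\frac{189p^5}{128}+\dots\tag{9}$$

The relation $d\,\mathrm{Vol}/d\tau=VP$ then reads

$$\frac{d\tau}{dP}=\frac{2\pi}{M^{3/2}}\,x'(p).\tag{10}$$

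For the static black hole this says $\tau/\beta=x(p)$, which maps $[0,\frac12)$ onto $[0,\infty)$. The condition $\mathcal O=C_K$ becomes $I(p)=\pi\nu(x(p))$.

> **Result 1.** Exactly one continuous function $F=O(X)$ on $[0,1)$ satisfies $\mathcal O[F]=C_K$ for the static BTZ black hole at all times. It is independent of $\beta$ and equals
> $$F_*(X)=(1-X)\,\xi^{3/2}\int_0^\xi\frac{dp}{\sqrt{\xi-p}}\;\frac d{dp}\frac{\nu(x(p))}p,\qquad \xi=\frac{\sqrt X}{1+X}.\tag{11}$$

*Proof.* If $u$ is $C^1$ and $u(0)=0$, the equation $u(p)=\int_0^p\phi(\xi)(p-\xi)^{-1/2}d\xi$ has the unique locally integrable solution $\phi(\xi)=\frac1\pi\int_0^\xi u'(p)(\xi-p)^{-1/2}dp$. Apply this to (8) with $u=\pi\nu(x(p))/p$, which is real analytic on $[0,\frac12)$ and vanishes at zero. ∎

Writing $\nu(x(p))=\sum_l\nu_lp^{2l}$, we obtain for small $X$

$$F_*=(1-X)\sum_{l\ge1}\frac{\sqrt\pi\,\Gamma(2l)}{\Gamma(2l-\frac12)}\,\nu_l\,\xi^{2l}.\tag{12}$$

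Order-by-order matching has a unique solution, so the Taylor coefficients of (12) are the $\lambda_n$ of [1]. Equations (2) and (9) give

$$(\nu_1,\nu_2,\nu_3,\nu_4)=\Big(\frac12,\ \frac{39}{32},\ \frac{459}{128},\ \frac{46959}{4096}\Big).$$

Hence $(\lambda_1,\lambda_2,\lambda_3)=(\frac9{10},\frac1{14},\frac{43}{130})$, in agreement with [1].

The proof uses nothing specific to $\nu$. Every curve $\beta^{-1}g(t/\beta)$ with $g$ smooth, even and zero at the origin is reproduced by a temperature-independent $F$. A match on static black holes is therefore no evidence for a duality by itself, which is why the test in Sec. IV is needed.

### C. Large-order coefficients and late-time growth

> **Result 2.** The series of $F_*$ has radius of convergence one, and
> $$n\lambda_n=\frac{\sqrt2}\pi+(-1)^n\nu_*+\frac2{\pi\log n}+O\!\left(\frac{\log\log n}{\log^2n}\right).\tag{13}$$
> Near the final slice, with $\Lambda=-\log(1-X)$,
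> $$F_*=\frac{\sqrt2}\pi\Lambda+\frac2\pi\log\Lambda+O(1).$$

The proof is in Appendix C. On a slice at finite time, $X$ is bounded away from one. The truncated observables of [1] therefore converge to $C_K(t)$ for every $t$.

Ref. [1] fitted $n\lambda_n\to1.066$ for odd $n$ and $n\lambda_n\to-0.036$ for even $n$, the latter with an $n^{-1/2}$ correction. The true limits are

$$\frac{\sqrt2}\pi-\nu_*\approx0.99\quad(n\text{ odd}),\qquad \frac{\sqrt2}\pi+\nu_*\approx-0.09\quad(n\text{ even}).$$

They are approached only logarithmically. Their sum, which controls the quadratic growth, is $2\sqrt2/\pi\approx0.900$, compared with the fitted $1.030$.

Equation (13) also explains the two branches seen in [1]. The splitting comes from a second singularity at $X=-1$, whose strength is the complexity at $t=i\beta/2$. Since $\nu_*<-\sqrt2/\pi$, the even branch must eventually be negative, as was observed there.

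## IV. Consistency test: rotating BTZ

### A. Boundary prediction

The rotating TFD has weights $e^{-\beta(E-\Omega J)/2}$ and $\log Z=\mathfrak c/[\beta(1-\Omega^2)]$. It is natural to evolve it either with $H$ or with the horizon generator $H-\Omega J$. Both choices move the boundary circles to the same place, so they select the same bulk slice.

For a generator $H-wJ$, the coefficient $b_1^2$ in (1) is its variance:

$$b_1^2=\frac{\mathfrak c}{\beta^3}\left[\frac{(1-w)^2}{(1-\Omega)^3}+\frac{(1+w)^2}{(1+\Omega)^3}\right]=\frac{2\mathfrak c}{\beta^3}\times\begin{cases}1+6\Omega^2+O(\Omega^4),&w=0,\\ 1+\Omega^2+O(\Omega^4),&w=\Omega.\end{cases}\tag{14}$$

### B. A sum rule for local functionals

We call $F$ a *smooth local density* if it is a scalar built from the induced metric, its area form, $K_{ab}$ and finitely many covariant derivatives of $K_{ab}$. It must be smooth near $K_{ab}=0$ and have no explicit dependence on the state. Curvature terms add nothing to this class, because the bulk curvature is constant and the Gauss equation eliminates the intrinsic one.

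The metric (6) does not depend on the phase of $P+ij$. Derivative terms can detect this phase locally, but their integrals cannot detect it at low order.

**Lemma.** For every smooth local density there are constants $\alpha_1,\alpha_2$ such that, up to a time-independent cutoff term,

$$\mathcal O[F]=\frac{V\sqrt M}{8G_N}\big[\alpha_1p^2+\alpha_2p^4+\mathcal R\big].\tag{15}$$

Here $\mathcal R$ is a smooth function of $(P/M,j/M)$ of size $O(p^5)$.

*Proof.* The factor $V\sqrt M$ follows from rescaling $r$ and $\varphi$. Decompose tensors into components of definite spin $s$ under frame rotations, so that $k$ has spin 2. On functions of $\rho$, the covariant derivative splits into operators that raise and lower the spin:

$$D=\partial_\rho-s\,\frac{r'}r,\qquad \bar D=\partial_\rho+s\,\frac{r'}r.$$

The Codazzi and Gauss equations give

$$\bar Dk=0,\qquad D\bar k=0,\qquad[\bar D,D]=-2s\,(1-|k|^2).\tag{16}$$

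By (6) and (7), every derivative of $k$ is $O(|k|)$ uniformly in $\rho$ for small $p$, and $k=O(r^{-2})$. We may thus Taylor expand $F$ under the integral and integrate by parts without boundary terms. The integrals depend smoothly on $(P,j)$. The constant term of $F$ is again traded for $|k|^2$.

Using (16), the terms of degree at most four become sums of spin-zero monomials with $m$ factors $D^{a_i}k$ and $n$ factors $\bar D^{b_i}\bar k$. Zero spin requires $m,n\ge1$. If $m=n$, the monomial depends on $P$ and $j$ only through $p^2$, and it contributes to $\alpha_1$, $\alpha_2$ and $\mathcal R$.

Up to complex conjugation, the remaining cases are $(m,n)=(2,1)$ and $(3,1)$. Such a monomial is $\mathcal T\,\bar D^b\bar k$, where $\mathcal T=\prod_iD^{a_i}k$. Zero spin gives

$$b=\sum_ia_i+2m-2>\sum_ia_i.$$

Integration by parts turns the monomial into $(-1)^b\,\bar k\,\bar D^b\mathcal T$. By (16), $\bar D\,D^ak$ is a multiple of $D^{a-1}k$ up to cubic terms, and it vanishes for $a=0$. Each $\bar D$ thus removes one $D$ from $\mathcal T$ or raises the degree by two. Since $b>\sum_ia_i$, the degree is raised at least once. The integral is therefore $O(p^{m+3})$, and $m+3\ge5$. ∎

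> **Result 3.** Suppose that a smooth local density on maximal slices reproduces the static spread complexity through order $t^4$. Then, for rotating BTZ, the coefficient of $\tau^2$ in $\mathcal O[F]$ is
> $$\frac{2\mathfrak c}{\beta^3}\Big[1+\frac{15}8\,\Omega^2+O(\Omega^3)\Big].\tag{17}$$
> This disagrees with (14) for both $H$ and $H-\Omega J$.

*Proof.* Static matching forces $\alpha_1=\nu_1=\frac12$ and $\alpha_2=\nu_2=\frac{39}{32}$. The coefficient of $P^2$ in the bracket of (15) is then

$$\frac1{2M^2}\Big[1+\frac{39}8\Omega^2+O(\Omega^3)\Big].$$

By (9) and (10), $P$ is odd in $\tau$, with

$$P=\frac{M^{3/2}}\pi\Big[1-\frac{15}4\Omega^2+O(\Omega^4)\Big]\tau+O(\tau^3).$$

By (5), $M^{3/2}=(2\pi/\beta)^3[1+\frac92\Omega^2+O(\Omega^4)]$. Multiplying these factors gives (17), since $\frac{39}8-\frac{15}2+\frac92=\frac{15}8$. ∎

This argument uses only the first two terms of (2), so it is independent of analytic continuation. Among generators with $w=\gamma\Omega$, only the two values $\gamma=3\pm\sqrt{39/8}$ escape it at this order.

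### C. Other slices and finite rotation

In CAny, the slice may extremize a second density $F_2$, and Ref. [1] pointed to this as further freedom. It does not help under the following conditions:

- $F$ and $F_2$ are smooth local densities, even under time reflection $K_{ab}\to-K_{ab}$.
- The new slice is a square-integrable normal displacement of the maximal one that depends smoothly on $(P,j)$ and vanishes at $P=j=0$.
- The linearized $F_2$ equation at $P=j=0$ has no square-integrable zero mode.

Indeed, the Euler–Lagrange expressions of both densities are scalars odd in $K_{ab}$. No scalar is linear in $k$, so both are $O(p^3)$ on the maximal slice. The first two orders of the displacement then solve the homogeneous linearized equation and vanish. The displacement is $O(p^3)$, and it changes $\mathcal O[F]$ by $O(p^6)$. Equations (15) and (17) are unaffected.

For $F_*$ the mismatch can be followed to finite rotation. Equation (8) gives exactly $\mathcal O[F_*]=V\sqrt M\,\nu(x(p))/8G_N$. At late times $P\to(r_+^2-r_-^2)/2$, and (10) gives $d\tau/dx\to\beta\sqrt{1+\Omega^2}$. For the horizon generator, $C_K=Vr_+\nu(t/\beta)/8G_N$. Hence

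$$\lim_{t\to\infty}\frac{\mathcal O[F_*]}{C_K}=\frac1{\sqrt{1+\Omega^2}},\qquad |\Omega|<1.$$

## V. Conclusions and Outlook

The functional proposed in [1] exists, is the sum of its series, and reproduces the static classical spread complexity at all times. Its logarithmic singularity on the final slice is now derived, together with a double-logarithmic correction.

It is not a state-independent dual, however. Rotation and time evolution enter the maximal slice as the two parts of one complex number, $P+ij$. Through fourth order, local observables see only its modulus, while spread complexity distinguishes the two parts. Adding derivative terms, or deforming the slice as in Sec. IV C, cannot remove this difference.

We have not excluded nonlocal observables, densities singular at $K_{ab}=0$, or slices that do not reduce to the time-symmetric one. The last class includes the boundaries of codimension-zero regions. Equation (14) provides a simple first test for any such proposal.

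## Appendix A: The classical boundary curve

**Continuum limit.** The Lanczos coefficients obey the Toda equations [8]

$$\partial_\beta a_n=b_n^2-b_{n+1}^2,\qquad \partial_\beta\log b_n^2=a_{n-1}-a_n.$$

Put $\hbar=1/\mathfrak c$, $v_n=\hbar a_n$ and $g_n=\hbar b_n^2/n$. Then $v_0=\beta^{-2}$, and

$$ng_n=-\sum_{l=0}^{n-1}\partial_\beta v_l,\qquad v_n=v_0-\hbar\sum_{l=1}^n\partial_\beta\log g_l.$$

By induction, the coefficients of $\hbar^i$ in $v_n$ and $g_n$ are polynomials in $n$ of degree at most $i$. Both are therefore formal power series in $N=\hbar n$ and $\hbar$. At $\hbar=0$, with $u=Ng$, they form the unique series solution of

$$\partial_Nu=-\partial_\beta v,\qquad u\,\partial_Nv=-\partial_\beta u,\qquad u|_{N=0}=0,\qquad v|_{N=0}=\beta^{-2}.\tag{A1}$$

Define $\alpha^\dagger|K_{n-1}\rangle=\sqrt{\hbar n}\,|K_n\rangle$, so that $[\alpha,\alpha^\dagger]=\hbar$ and $N=\alpha^\dagger\alpha$. Then

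$$\hbar H=v+\sqrt g\,\alpha^\dagger+\alpha\sqrt g.$$

Each time derivative of $\hbar C_K$ at $t=0$ is the vacuum expectation value of an iterated commutator $(i/\hbar)[\hbar H,\,\cdot\,]$ applied to $N$. As $\hbar\to0$, it tends to the iterated Poisson bracket at $\alpha=0$. The limiting series is thus that of the classical orbit starting at $\alpha=0$, whose energy is $\beta^{-2}$:

$$\dot N^2=4u-(v-\beta^{-2})^2.\tag{A2}$$

**Hodograph solution.** The function

$$\Phi(u,v)=\frac2\pi\int_0^\pi\sqrt{v+2\sqrt u\cos\theta}\;d\theta$$

obeys $\Phi_{vv}=\partial_u(u\Phi_u)$. Set $\beta=\Phi_v$ and $N=-u\Phi_u$. Then

$$d\beta=\Phi_{vv}\,dv+\Phi_{uv}\,du,\qquad dN=-u\Phi_{uv}\,dv-\Phi_{vv}\,du,$$

and inverting these relations gives (A1).

By scaling, we may take $\beta=1$, so that $N=\nu$. Put $b=\sqrt u$, $A=v-2b$, $B=v+2b$ and $m=1-A/B$. Let $\mathsf K,\mathsf E$ be the complete elliptic integrals of parameter $m$, and let $q$ be the nome.

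The condition $\Phi_v=1$ gives $\sqrt B=2\mathsf K/\pi=\theta_3^2$, and hence $\sqrt A=\theta_4^2$. The homogeneity relation $v\Phi_v+2u\Phi_u=\Phi/2$ gives $\nu=\mathsf K[(2-m)\mathsf K-2\mathsf E]/\pi^2$. The standard derivatives of $\mathsf K$, $\mathsf E$ and $q$ with respect to $m$ yield

$$q\partial_q\log\sqrt B=b-\nu,\qquad q\partial_q\log\sqrt A=-b-\nu,\qquad q\partial_q\nu=b^2-\nu^2.\tag{A3}$$

Thus $\nu=-q\partial_q\log(\theta_3\theta_4)$. The product formula $\theta_3\theta_4=\prod_n[(1-q^{2n})/(1+q^{2n})]^2$ turns this into the sum in (3). Finally, (A2) reads $\dot\nu^2=(B-1)(1-A)$, which is the integral in (3).

## Appendix B: Analyticity in the thermal strip

We find a region of the $q$ plane in which $x'(q)\ne0$ and on whose boundary $|\mathrm{Im}\,x|>0.51$.

**The disc $|q|\le\frac13$.** With $Q=q^2$, equation (3) gives $x'(q)=2\mathcal N/\sqrt W$, where

$$\mathcal N=\frac{d\nu/dq}{16q}=1+4Q+12Q^2+16Q^3+30Q^4+\dots,$$

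$$W=\frac{(B-1)(1-A)}{64Q}=1-Q+10Q^2-17Q^3+36Q^4+\dots$$

We have $AB=\theta_4(Q)^8$. By Jacobi's four- and eight-square formulas, the coefficient of $Q^{n-1}$ in $W$ is

$$\frac14\Big[3\sum_{d|n,\ d\text{ odd}}d-\sum_{d|n}(-1)^dd^3\Big].$$

In both series, the coefficient of $Q^l$ is thus at most $(l+1)^3$ in modulus.

Let $W_+$ be $W-1$ with its coefficients replaced by their moduli. At $Q=\frac19$ we find $\mathcal N<1.624$ and $W_+<0.268$. Hence $x'$ is holomorphic and nonzero on the disc.

The majorant $\mathcal N(1-W_+)^{-1/2}$ is less than $1.899$ at $Q=\frac19$. Its first three terms, $1+\frac92Q+\frac{155}8Q^2$, exceed $1.739$ there. Integrating the remaining terms gives

$$\Big|x-2q-3q^3-\tfrac{15}4q^5\Big|\le0.0153\,|3q|^7.\tag{B1}$$

On $|q|=\frac13$, with $S=\sin\arg q$, this implies

$$\mathrm{Im}\,x\ge S-\tfrac49S^3-0.031>0.51\qquad\text{for }S\ge0.69.$$

Equation (B1) also places $x=i/2$ between $q=0.27i$ and $q=0.29i$. The sum in (3) then gives the bounds on $\nu_*$ quoted in Sec. II.

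**The half-strip.** Write $q=e^{-\pi^2/2L}$ and $z=e^{-2L}$, with $\mathrm{Re}\,L\ge3$ and $|\mathrm{Im}\,L|\le5$. Let $\theta=\theta_3(z)$ and $\chi=\sum_{n\ge0}z^{n(n+1)}$. The modular transformation gives $B=4L^2\theta^4/\pi^2$ and $A=64L^2z\chi^4/\pi^2$. By (A3),

$$\pi\frac{dx}{dL}=\frac{(1-4Lz\theta'/\theta)\,(1-1/L+4z\chi'/\chi)}{\theta^2\sqrt{1-1/B}\,\sqrt{1-A}}.\tag{B2}$$

In this region, $|z|\le e^{-6}$, $|Lz|\le\sqrt{34}\,e^{-6}$, $|L^2z|\le34e^{-6}$ and $|1/L-\frac16|\le\frac16$. These bounds control the five factors of (B2):

| Factor | Bound on the modulus of its logarithm |
|---|---|
| $1-4Lz\theta'/\theta$ | 0.124 |
| $\frac65(1-1/L+4z\chi'/\chi)$ | 0.224 |
| $\theta^2$ | 0.010 |
| $\sqrt{1-1/B}$ | 0.165 |
| $\sqrt{1-A}$ | 0.396 |

Hence $\pi\,dx/dL=\frac56e^\zeta$ with $|\zeta|<0.92$. The exponential maps discs about zero of radius at most one to convex sets symmetric about the real axis. It follows that $\mathrm{Re}\,e^\zeta>e^{-0.92}$, and so $\mathrm{Re}(\pi\,dx/dL)>0.33$. Thus $\mathrm{Im}\,x$ increases with $\mathrm{Im}\,L$, and it exceeds $5(0.33)/\pi>0.51$ on the top edge.

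**Continuation.** The circle $|q|=\frac13$ meets the left edge $\mathrm{Re}\,L=3$ at $\arg q=\pm0.7747\ldots$, where $|S|>0.69$. The arc between these points lies in the half-strip. By monotonicity, $\mathrm{Im}\,x>0.51$ on the left edge above the upper intersection.

Now take the union of the disc, the half-strip, and the image of the half-strip under $q\to-q$. On its boundary $|\mathrm{Im}\,x|>0.51$, and $\mathrm{Re}\,x\to\pm\infty$ at its two ends. The inverse function $q(x)$ therefore continues from the real axis along every vertical segment with $|\mathrm{Im}\,x|<0.51$. So $\nu$ is holomorphic in this strip.

For large $L$, equation (B2) gives $\pi x=L-\log L+O(1)$. Differentiating $\nu'=\sqrt{(B-1)(1-A)}$ gives $\nu''=2L/(L-1)$, up to exponentially small terms. This proves (4).

## Appendix C: Proof of Result 2

**The time map.** Summing (9) gives

$$x(p)=\frac1{2\pi}\int_0^\pi\frac{(1-2p\cos\theta)^{-1/2}-1}{\cos\theta}\,d\theta.\tag{C1}$$

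Put $p=\eta/(1+\eta^2)$ and $Y=\eta^2$, so that $Y$ is the value of $X$ at the throat. The average of $|1-\eta e^{i\theta}|^{-3}$ over $\theta$ is ${}_2F_1(\frac32,\frac32;1;Y)$. Euler's transformation then yields

$$\frac{dx}{d\eta}=\frac{{}_2F_1(-\frac12,-\frac12;1;Y)}{2(1-Y)\sqrt{1+Y}}.\tag{C2}$$

The numerator is $4/\pi+O(|1-Y|)$ near $Y=1$. Hence, near $\eta=1$,

$$x=x_0-\kappa\log(1-Y)+O(|1-Y|),\qquad \kappa=\frac1{\sqrt2\,\pi},\qquad x_0\in\mathbb R.$$

The circle $|\eta|=1$ corresponds to real $p$ with $|p|\ge\frac12$. For $p>\frac12$, approached from above, (C1) gives

$$\mathrm{Im}\,x=\frac1{2\pi}\int_{s_0}^1\frac1{\sqrt{1+s}}\;\frac{\sqrt{s_0}\,ds}{s\sqrt{(1-s)(s-s_0)}},\qquad s_0=\frac1{2p}.$$

The second factor integrates to $\pi$ and concentrates at $s=0$ as $p\to\infty$. Thus $0<\mathrm{Im}\,x<\frac12$ on this arc, and $x=i/2$ at $\eta=i$, where $x$ is imaginary by symmetry. The function $\mathrm{Im}\,x$ is bounded and harmonic in the disc, so $|\mathrm{Im}\,x|\le\frac12$ throughout it.

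Since $2\kappa<0.51$, Appendix B shows that $\hat\nu(Y)=\nu(x)$ is holomorphic in

$$\Delta=\{|Y|<1+\delta,\ |\arg(1-Y)|<2,\ |\arg(1+Y)|<2\}$$

for some $\delta>0$. By (C2), $\hat\nu=\nu_*+O(|1+Y|^{1/2})$ near $Y=-1$. The $i$-th derivative of $\hat\nu$ there is $O(|1+Y|^{1/2-i})$.

**The functional.** Substituting $\eta=s\sqrt X$ in (11) gives

$$F_*=\frac{1-X}{1+X}\int_0^1R\,\partial_sT\,ds,\qquad T=\frac{(1+s^2X)\,\hat\nu(s^2X)}s,\qquad R=\sqrt{\frac{1+s^2X}{(1-s)(1-sX)}}.\tag{C3}$$

The domain $\Delta$ is star-shaped, so $F_*$ is holomorphic in it. Below we write $\sigma=1-s$.

**The singularity at $X=1$.** Let $\varepsilon=1-X$, and use

$$\partial_sT=2X(1+s^2X)\,\hat\nu'+(X-s^{-2})\,\hat\nu.$$

Uniformly for $|\arg\varepsilon|<2$ and small $\sigma,|\varepsilon|$,

$$R\,\partial_sT=\frac{4\sqrt2\,\kappa\;\nu'\big(x_0-\kappa\log(\varepsilon+2\sigma)\big)}{(\varepsilon+2\sigma)\sqrt{\sigma(\sigma+\varepsilon)}}+O\!\left(\frac{|\log(\sigma+|\varepsilon|)|}{\sqrt{\sigma(\sigma+|\varepsilon|)}}\right).$$

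Extend the integral of the first term to $\sigma=\infty$, rotate the contour, and set $\varepsilon+2\sigma=\varepsilon/\cos\vartheta$. This gives

$$F_*=\frac2\pi\int_0^{\pi/2}\nu'\big(x_0+\kappa\Lambda+\kappa\log\cos\vartheta\big)\,d\vartheta+O\big(|\varepsilon|\log^2|\varepsilon|\big).$$

By Cauchy's estimate, we may differentiate this in a slightly smaller sector. The function $\nu''$ is bounded on the lines involved, so the range $\cos\vartheta<|\varepsilon|^{1/2}$ is negligible. Equation (4) then yields

$$(1-X)F_*'=\frac{\sqrt2}\pi+\frac2{\pi\Lambda}+O\!\left(\frac{\log|\Lambda|}{|\Lambda|^2}\right).\tag{C4}$$

Integrating (C4) gives the final-slice behavior stated in Result 2.

**The singularity at $X=-1$.** Now let $\varepsilon=1+X$. Using $R^2-1=s\varepsilon/[\sigma(1-sX)]$, we rewrite (C3) as

$$F_*=(1-X)\left[\hat\nu(X)+\int_0^1\frac{U\,d\sigma}{\sigma(1+R)}\right],\qquad U=\frac{s\,\partial_sT}{1-sX}.$$

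Here $U=-\nu_*+O((\sigma+|\varepsilon|)^{1/2})$ and $\partial_XU=O((\sigma+|\varepsilon|)^{-1/2})$.

Differentiate in $X$. The leading term comes from $\partial_XR$, with $U$ replaced by $-\nu_*$ and $R^2$ by $1+\varepsilon/2\sigma$. It equals

$$2\nu_*\int_0^\infty\frac{d\sigma}{4\sigma^2R(1+R)^2}=\frac{2\nu_*}\varepsilon\int_1^\infty\frac{dR}{(1+R)^2}=\frac{\nu_*}\varepsilon.$$

All other terms are bounded by a multiple of $\int_0^\infty\sigma^{-1/2}(\sigma+|\varepsilon|)^{-1}d\sigma=\pi|\varepsilon|^{-1/2}$. Therefore

$$F_*'=\frac{\nu_*}{1+X}+O\big(|1+X|^{-1/2}\big).\tag{C5}$$

**Coefficients.** We use the transfer theorem of [14]. For a function holomorphic in a domain of the form $\Delta$, the contributions of the singularities at $\pm1$ to the coefficient of $X^n$ add, according to these rules:

- A term $(1-X)^{-1}\Lambda^{-1}$ contributes $1/\log n+O(\log^{-2}n)$.
- An error $O(|1\mp X|^{-a}|\Lambda|^{b}\log^c|\Lambda|)$ contributes $O(n^{a-1}(\log n)^b(\log\log n)^c)$.

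The coefficient of $X^n$ in $F_*'$ is $(n+1)\lambda_n$. Equations (C4) and (C5) thus give (13), which also shows that the radius of convergence is exactly one. ∎
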